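\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\psh}{{\rm PSH}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathbf{1}}

\title{Short proofs of the monotonicity of non-pluripolar products and of the
solvability of Monge--Amp\`ere equations with prescribed singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Darvas, Di Nezza and Lu. The monotonicity
of mixed non-pluripolar masses follows from one maximum construction, plurifine
locality and Stokes' theorem. Complex Monge--Amp\`ere equations with prescribed
model singularity are then solved by Perron's method, starting from an explicit
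subsolution. No energy functional, relative capacity or relative a priori estimate
is used, and the unbounded locus is not assumed to be small.
\end{abstract}

\section{Introduction and main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. The paper
\cite{DDL18} has two main results: non-pluripolar masses are monotone in the
singularity type, and Monge--Amp\`ere equations can be solved within a given model
singularity type. The aim of this note is to give direct proofs of both. The statements
are known, and our contribution lies in the arguments. No result of \cite{DDL18}, of its
sequels, or of \cite{WN19} is assumed.

For a smooth closed real $(1,1)$-form $\theta$, we write $\psh(X,\theta)$ for the set of
quasi-psh functions $u\not\equiv-\infty$ with $\theta_u:=\theta+dd^cu\geq0$, where
$dd^c=i\partial\bar\partial$. We write $u\preceq v$ if $u\leq v+C$ for some constant $C$,
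and $[u]=[v]$ if both $u\preceq v$ and $v\preceq u$. Products of closed positive currents
are non-pluripolar products in the sense of \cite{BEGZ10}.

\paragraph{Monotonicity of non-pluripolar products.}
The first result is \cite[Theorem 1.1]{DDL18}.

\begin{theorem}\label{thm1}
For $j=1,\dots,n$, let $\theta^j$ be a smooth closed real $(1,1)$-form and let
$u_j,v_j\in\psh(X,\theta^j)$ satisfy $v_j\preceq u_j$. Then
\[
\int_X\theta^1_{v_1}\wedge\dots\wedge\theta^n_{v_n}
\leq\int_X\theta^1_{u_1}\wedge\dots\wedge\theta^n_{u_n}.
\]
\end{theorem}

This was conjectured in \cite{BEGZ10}. Witt Nystr\"om \cite{WN19} proved the case of equal
factors, and \cite{DDL18} deduced the general case from it. Other proofs were found by
Lu--Nguyen \cite{LN22}, Vu \cite{Vu21} and Darvas--Di Nezza--Lu \cite[\S3.1]{DDL23}.
Those in \cite{DDL18,LN22,DDL23} have three stages: equality of $\int_X\theta_u^n$ for
potentials of the same singularity type, polarization, and a lower semicontinuity theorem
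for convergence in capacity.

The closest argument to ours is that of \cite{DDL23}. From it we take the idea of making
two potentials agree near their poles and comparing their truncations. As in \cite{BGL24},
we let the truncated products be signed measures. The new point is to perturb all the
$v_j$ by one common weight, their sum. This gives the mixed inequality in a single step,
with no equality case, no polarization and no convergence theorem.

\paragraph{Complex Monge--Amp\`ere equations with prescribed singularity.}
Suppose that $\{\theta\}$ is big. For $\phi\in\psh(X,\theta)$ set
\[
P_\theta[\phi]:=\big(\sup\{u\in\psh(X,\theta)\ :\ u\leq0,\ u\preceq\phi\}\big)^*.
\]
One calls $\phi$ a \emph{model potential} if $\phi=P_\theta[\phi]$. We will only use that
a model potential satisfies $\phi\leq 0$ and
\begin{equation}\label{eq:model}
u\in\psh(X,\theta),\ u\preceq\phi\quad\Longrightarrow\quad u\leq\phi+\sup_Xu .
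\end{equation}

\begin{theorem}\label{thm2}
Let $\{\theta\}$ be big and let $\phi\in\psh(X,\theta)$ be a model potential. Let
$0\leq f\in L^p(\omega^n)$, $p>1$, with $\int_Xf\omega^n=\int_X\theta_\phi^n>0$.\\
(i) The equation $\theta_u^n=f\omega^n$ has a solution $u\in\psh(X,\theta)$ with
$[u]=[\phi]$, and any two such solutions differ by a constant.\\
(ii) For each $\lambda>0$, the equation $\theta_v^n=e^{\lambda v}f\omega^n$ has exactly one
solution $v\in\psh(X,\theta)$ with $[v]=[\phi]$.
\end{theorem}

For $\phi$ with small unbounded locus this is \cite[Theorem 1.4]{DDL18}, proved there by the
variational method. The extra assumption was removed in \cite{DDL21a} by means of
supersolutions, and \cite{DDL23} gives a variational proof of the general case. A Hermitian
version for semipositive $\theta$, which involves a Perron type envelope, is in \cite{ALS25}.
Each of these proofs uses a uniform estimate relative to $\phi$.

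We replace that estimate by a formula. If $w\leq\phi$ is a suitable potential, possibly much
more singular than $\phi$, then
\[
\Big(\sup_{k\geq1}\ \big[(1-k^{-2})\phi+k^{-2}w+2/k\big]\Big)^*
\]
lies between $\phi$ and $\phi+2$ and is a subsolution up to an additive constant. The largest
subsolution $\preceq\phi$ then has the right singularity type, and \eqref{eq:model} shows that
it is a solution. The only existence results we quote are Ko{\l}odziej's theorems on bounded
solutions in a K\"ahler class and in a ball. In particular, we do not use the solution of the
equation in big classes from \cite{BEGZ10}.

The formula is a discrete form of the composition with a convex weight used by Guedj--Lu
\cite{GL21,GL23} and in \cite{DDL23}. The passage from $\lambda>0$ to $\lambda=0$ is in the
spirit of \cite{GL23,BGL24}. Other borrowed arguments are credited where they occur.

\paragraph{Organization of the paper.}
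Section \ref{sec2} contains the proof of Theorem \ref{thm1}. Section \ref{sec3} treats
subsolutions and their envelopes, and Section \ref{sec4} proves Theorem \ref{thm2}.

\section{The monotonicity property}\label{sec2}

We need two basic facts from \cite{BT87} and \cite[\S1]{BEGZ10}.

\begin{itemize}
\item[(A)] The non-pluripolar product of $n$ closed positive $(1,1)$-currents on $X$ is a finite
positive measure that does not charge pluripolar sets. It is multilinear, so it increases when a
closed positive current is added to a factor. It is plurifine local: two products agree on any
plurifine open set on which the corresponding potentials agree. The sets $\{a<b\}$, with $a,b$
quasi-psh, are plurifine open.

\item[(B)] For smooth closed real $(1,1)$-forms $\alpha^j$ and bounded quasi-psh functions $a_j$,
the Bedford--Taylor product $\bigwedge_j(\alpha^j+dd^ca_j)$ is defined by multilinearity as a signed
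measure. By Stokes' theorem its total mass is $\int_X\alpha^1\wedge\dots\wedge\alpha^n$. If
$a_j=\max(\varphi_j,-s)$ with $\varphi_j\in\psh(X,\alpha^j)$, then by plurifine locality it agrees
on $\bigcap_j\{\varphi_j>-s\}$ with the non-pluripolar product $\bigwedge_j\alpha^j_{\varphi_j}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm1}]
Adding constants, we may assume that $v_j\leq u_j\leq0$. Put $\rho:=v_1+\dots+v_n$, so that
$\rho\leq v_j$ for all $j$, and rescale $\omega$ so that $\rho$ is $\omega$-psh. For $0<\vep<1$ and
$t>0$ set
\[
\alpha^j:=\theta^j+\vep\omega,\qquad
w_j:=\max(u_j-t,\ v_j+\vep\rho)\in\psh(X,\alpha^j),\qquad
K:=\{\rho\geq-t/\vep\}.
\]
On the open set $X\setminus K$ we have $w_j=u_j-t$ for every $j$. Hence, for any $s$, the signed
measures
\[
\bigwedge_j\big(\alpha^j+dd^c\max(w_j,-s)\big)\qquad\text{and}\qquad
\bigwedge_j\big(\alpha^j+dd^c\max(u_j-t,-s)\big)
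\]
agree on $X\setminus K$. They have the same total mass by (B), so they give the same mass to $K$.
Take $s>t+t/\vep$. Then $w_j\geq u_j-t\geq\rho-t>-s$ on $K$, and (B) yields
\begin{equation}\label{eq:K}
\int_K\bigwedge_j\alpha^j_{w_j}=\int_K\bigwedge_j\alpha^j_{u_j}.
\end{equation}

On the plurifine open set $\{\rho>-t/2\}\subset K$ we have $v_j+\vep\rho\geq2\rho>u_j-t$, so
$w_j=v_j+\vep\rho$ there. By (A) and \eqref{eq:K},
\[
\int_{\{\rho>-t/2\}}\bigwedge_j\theta^j_{v_j}
\leq\int_{\{\rho>-t/2\}}\bigwedge_j(\theta^j_{v_j}+\vep\omega_\rho)
\leq\int_K\bigwedge_j\alpha^j_{w_j}
\leq\int_X\bigwedge_j(\theta^j_{u_j}+\vep\omega).
\]
As $t\to\infty$ the left side tends to $\int_X\bigwedge_j\theta^j_{v_j}$, because
$\{\rho=-\infty\}$ is pluripolar. The right side is a polynomial in $\vep$ with constant term
$\int_X\bigwedge_j\theta^j_{u_j}$. Letting $\vep\to0$ finishes the proof.
\end{proof}

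\section{Pluripotential theory of subsolutions}\label{sec3}

\subsection{Classical tools}

``Almost everywhere'' (a.e.) refers to $\omega^n$. We freely use the elementary theory of
quasi-psh functions \cite{GZ17}. An inequality between two of them that holds a.e.\ holds
everywhere, each of them lies in $L^r$ for all $r<\infty$, and the set
$\{u\in\psh(X,\theta):\sup_Xu=0\}$ is compact in $L^1$. Moreover, if $u$ is quasi-psh then
$e^{-\delta u}\in L^1$ for small $\delta>0$ (Skoda). We also need the following standard results.
The first two are local, and hold on any open subset of $X$.

\begin{itemize}
\item[(C)] \emph{Maximum principle.} If $u,v$ are $\theta$-psh, then
\[
\theta^n_{\max(u,v)}\geq\id_{\{u\geq v\}}\theta_u^n+\id_{\{u<v\}}\theta_v^n .
\]
In particular, if $u\leq v$ then $\theta_u^n\leq\theta_v^n$ on $\{u=v\}$. For bounded potentials
this is Demailly's inequality \cite[Chapter 3]{GZ17}. The general case follows by truncation and
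locality.

\item[(D)] \emph{Monotone limits.} Let $u_k$ be a monotone sequence of $\theta$-psh functions
converging a.e.\ to a $\theta$-psh function $u$, and let $g_k\to g$ in $L^1_{\rm loc}$. Let $O$ be
the whole space, or a set $\{a<b\}$ with $a,b$ quasi-psh. If $\theta_{u_k}^n\geq g_k\omega^n$ on $O$
for all $k$, then $\theta_u^n\geq g\omega^n$ on $O$. The same holds with equality in place of $\geq$.

Indeed, we may work locally, with $\theta=0$. Put $\underline u:=\min(u_1,u)$, which is $u_1$ or $u$,
and
\[
\chi:=\chi_0\,(e^b-e^a)^+\,(e^{\underline u}-e^{-j})^+,
\]
where $\chi_0\geq0$ is a test function (omit the middle factor if $O$ is the whole space). The
function $\chi$ is bounded and quasi-continuous. It vanishes outside $O\cap\{\underline u>-j\}$, and
on that set all the potentials agree with their truncations at level $-j$. The Bedford--Taylor
convergence theorem for uniformly bounded monotone sequences (\cite{BT87},
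\cite[Theorem 4.26]{GZ17}) thus gives $\int\chi\,\theta^n_{u_k}\to\int\chi\,\theta_u^n$. As $\chi_0$
is arbitrary, the claim holds on $O\cap\{\underline u>-j\}$, and we let $j\to\infty$.

\item[(E)] \emph{Bounded solutions in a K\"ahler class} \cite{Kol98}. If $0\leq G\in L^q(\omega^n)$,
$q>1$, and $\int_XG\omega^n=\int_X\omega^n$, then $\omega_\sigma^n=G\omega^n$ for some bounded
$\sigma\in\psh(X,\omega)$.

\item[(F)] \emph{Bounded solutions in a ball} \cite{Kol98,Kol00}. Let $B\subset\mathbb C^n$ be a ball,
$0\leq G\in L^q(B)$, $q>1$, $\lambda>0$ and $b\in C(\partial B)$. There is a bounded psh function $W$
on $B$ with boundary values $b$ and $(dd^cW)^n=e^{\lambda W}G\,dV$. By the Bedford--Taylor comparison
principle, $W\geq U$ for every bounded psh function $U$ with $(dd^cU)^n\geq e^{\lambda U}G\,dV$ and
$\limsup U\leq b$ at $\partial B$.

\item[(G)] \emph{Mixed inequality} \cite[Proposition 1.11]{BEGZ10}. If $\nu$ is a positive measure not
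charging pluripolar sets, $\theta_u^n\geq\nu$ and $\theta_v^n\geq b^n\nu$ for a constant $b>0$, then
$\theta_u^{n-k}\wedge\theta_v^k\geq b^k\nu$ for $0\leq k\leq n$.
\end{itemize}

\subsection{The envelope of subsolutions}

Fix $\lambda>0$ and $0\leq g\in L^p(\omega^n)$, $p>1$. A function $u\in\psh(X,\theta)$ is a
\emph{subsolution} if $\theta_u^n\geq e^{\lambda u}g\,\omega^n$. The next lemma is the classical
balayage argument, carried out below an obstacle. It holds for any smooth closed $\theta$, and $g=0$
is allowed.

\begin{lemma}\label{lem:perron}
Let $h$ be continuous or quasi-psh on $X$, and suppose that some subsolution lies below $h$. Then there
is a largest subsolution $v\leq h$, and $\theta_v^n=e^{\lambda v}g\,\omega^n$ on $\{v<h\}$.
\end{lemma}

\begin{proof}
By (C), the maximum of two subsolutions is a subsolution. By Choquet's lemma, the regularized supremum
$v$ of the subsolutions below $h$ is therefore the a.e.\ limit of an increasing sequence of them. So $v$
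is a subsolution by (D), and $v\leq h$ because $h$ is upper semicontinuous.

Assume first that $h$ is continuous, and let $v(x)<h(x)$. Near $x$ write $\theta=dd^c\tau$ and
$U:=v+\tau$. Choose a coordinate ball $B$ around $x$ so small that
$\max_{\bar B}U<\min_{\bar B}(h+\tau)$, and write $e^{-\lambda\tau}g\,\omega^n=G\,dV$. Let $b_j$ be
continuous functions decreasing to $U$ on $\partial B$, and let $W_j$ be the solutions given by (F).
The comparison statement in (F), applied to $W_{j+1}$ and to $\max(U,W_j)$, gives
$U\leq W_{j+1}\leq W_j$. By (D), the limit $W\geq U$ solves $(dd^cW)^n=e^{\lambda W}G\,dV$ in $B$.

We have $\limsup W\leq U$ at $\partial B$. Hence the function $\tilde v$ equal to $W-\tau$ on $B$ and to
$v$ elsewhere is $\theta$-psh. It is a subsolution, since $\partial B$ has Lebesgue measure zero. It lies
below $h$, since $W\leq\max_{\bar B}U$. As $\tilde v\geq v$, maximality gives $\tilde v=v$. Thus $v$
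solves the equation on $B$.

If $h$ is quasi-psh, choose continuous functions $h_k\searrow h$, and let $v_k\geq v$ be the largest
subsolution below $h_k$. By (D) the decreasing limit of the $v_k$ is a subsolution below $h$, so it equals
$v$. For $k\geq j$, the function $v_k$ solves the equation on $\{v_j<h\}\subset\{v_k<h_k\}$. By (D), so
does $v$. The sets $\{v_j<h\}$ increase to $\{v<h\}$, which completes the proof.
\end{proof}

\subsection{A subsolution with prescribed singularity}

From now on $\{\theta\}$ is big. The following lemma is known (see \cite{DDL21b,DX22}). For completeness
we prove it, adapting the contact set argument of \cite{DDL21b}.

\begin{lemma}\label{lem:kahler}
If $\phi\in\psh(X,\theta)$ and $\int_X\theta_\phi^n>0$, then there are $\vep>0$ and
$\psi\in\psh(X,\theta)$ with $\psi\leq\phi$ and $\theta_\psi\geq\vep\omega$.
\end{lemma}

\begin{proof}
Fix $\eta\in\psh(X,\theta)$ with $\eta\leq0$ and $\theta_\eta\geq a\omega$, $a>0$. The potentials
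$\phi_k:=\max(\phi,\eta-k)$ all have the same singularity type. By Theorem \ref{thm1} they have the same
mass $M$. Choose $j$ with $\kappa:=\theta_\phi^n(\{\phi>-j\})>0$, and then $\delta\in(0,1)$ with
$(1-\delta)^nM>M-\kappa$. Put $\theta':=\theta-\delta a\omega$.

The function $\xi_k:=(1-\delta)\phi_k+\delta(\eta-k)$ satisfies $\xi_k\leq\phi_k$ and
$\theta'_{\xi_k}\geq(1-\delta)\theta_{\phi_k}$. Let $\psi_k\geq\xi_k$ be the largest $\theta'$-psh function
below $\phi_k$. By Theorem \ref{thm1}, the measure $(\theta'_{\psi_k})^n$ has mass at least
$(1-\delta)^nM$. By Lemma \ref{lem:perron} with $g=0$, it is carried by $D_k:=\{\psi_k=\phi_k\}$. On $D_k$
we have $(\theta'_{\psi_k})^n\leq\theta_{\psi_k}^n\leq\theta_{\phi_k}^n$ by (A) and (C). Hence
\[
\theta_{\phi_k}^n(D_k)>M-\kappa .
\]
For $k\geq j$, locality gives $\theta_{\phi_k}^n(\{\phi>-j\})=\kappa$. So $D_k$ meets $\{\phi>-j\}$, and
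$\sup_X\psi_k>-j$. The $\psi_k$ therefore decrease to a $\theta'$-psh function $\psi\not\equiv-\infty$,
and $\psi\leq\phi$.
\end{proof}

We come to the main step in the proof of Theorem \ref{thm2}.

\begin{prop}\label{prop:sub}
Let $\phi\in\psh(X,\theta)$ satisfy $\phi\leq0$ and $\int_X\theta_\phi^n>0$, and let
$0\leq g\in L^p(\omega^n)$, $p>1$. Then there are $u\in\psh(X,\theta)$ and $c>0$ such that
\[
\phi\leq u\leq\phi+2\qquad\text{and}\qquad\theta_u^n\geq c\,g\,\omega^n .
\]
In particular, for each $\lambda>0$, the function $u-C$ is a subsolution when $C$ is large.
\end{prop}

\begin{proof}
Take $\psi$ and $\vep$ from Lemma \ref{lem:kahler}. By H\"older's inequality,
$G:=1+(1-\psi)^{2n}g$ lies in $L^q$ for $1<q<p$. By (E) there are $c_1>0$ and a bounded $\omega$-psh
function $\sigma\leq0$ with $\omega_\sigma^n=c_1G\omega^n$. Put
\[
w:=\psi+\vep\sigma\leq\phi,\qquad s:=\phi-w\quad\text{on }\{\psi>-\infty\}.
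\]
Then $\theta_w\geq\vep\omega_\sigma$, and $1\leq1+s\leq C_1(1-\psi)$ for some constant $C_1$. For integers
$k\geq1$ set
\[
u_k:=(1-k^{-2})\phi+k^{-2}w+\frac2k=\phi+\frac2k-\frac{s}{k^2},
\qquad u:=\Big(\sup_ku_k\Big)^*.
\]
Since $u_k\leq\phi+2$ and $u_k\to\phi$ a.e., we have $\phi\leq u\leq\phi+2$.

The function $x\mapsto2/x-s/x^2$ decreases for $x>s$. So, wherever $\psi>-\infty$, the supremum over $k$
is attained at some $k\leq1+s$. As $u=\sup_ku_k$ a.e., the sets $E_k:=\{u=u_k\}\cap\{k\leq1+s\}$ cover
almost all of $X$. On $E_k$, (C) and (A) give
\[
\theta_u^n\geq\theta_{u_k}^n\geq k^{-2n}\vep^n\omega_\sigma^n
\geq c_1\vep^n\Big(\frac{1-\psi}{1+s}\Big)^{2n}g\,\omega^n
\geq c_1\vep^nC_1^{-2n}\,g\,\omega^n .
\]
The last constant does not depend on $k$, which proves the result.
\end{proof}

\section{Complex Monge--Amp\`ere equations with prescribed singularity type}\label{sec4}

Let $\phi$ be a model potential with $m:=\int_X\theta_\phi^n>0$. By Theorem \ref{thm1}, every $\theta$-psh
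function $u\preceq\phi$ has mass at most $m$. Following \cite{DDL18}, let $\Ec:=\Ec(X,\theta,\phi)$ be the
set of those whose mass equals $m$. It contains every $u$ with $[u]=[\phi]$.

\subsection{Comparison and domination}

Both principles follow by the usual arguments (compare \cite[\S2]{BEGZ10}).

\begin{lemma}\label{lem:comp}
Let $u\in\Ec$.\\
(a) If $w\in\psh(X,\theta)$ and $w\preceq\phi$, then
$\int_{\{u<w\}}\theta_w^n\leq\int_{\{u<w\}}\theta_u^n$.\\
(b) If $v\in\Ec$ and $\theta_u^n(\{u<v\})=0$, then $u\geq v$.
\end{lemma}

\begin{proof}
Since $\max(u,w)\preceq\phi$, Theorem \ref{thm1} and (C) give
\[
\int_X\theta_u^n=m\geq\int_X\theta_{\max(u,w)}^n
\geq\int_{\{u\geq w\}}\theta_u^n+\int_{\{u<w\}}\theta_w^n,
\]
which is (a). For (b), Lemma \ref{lem:kahler} provides $\psi\leq v$ with $\theta_\psi\geq\vep\omega$. For
$0<t<1$ put $w_t:=(1-t)v+t\psi\leq v$. By (a),
\[
(t\vep)^n\int_{\{u<w_t\}}\omega^n\leq\int_{\{u<w_t\}}\theta_{w_t}^n\leq\int_{\{u<v\}}\theta_u^n=0 .
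\]
So $u\geq w_t$, and we let $t\to0$.
\end{proof}

\subsection{The case $\lambda>0$}

The following statement contains Theorem \ref{thm2}(ii).

\begin{theorem}\label{thm:exp}
Let $\lambda>0$ and $0\leq g\in L^p(\omega^n)$, $p>1$, with $\int_Xg\,\omega^n>0$. The equation
$\theta_v^n=e^{\lambda v}g\,\omega^n$ has exactly one solution $v\in\Ec$, and $[v]=[\phi]$.
\end{theorem}

\begin{proof}
The map $u\mapsto\int_Xe^{\lambda u}g\,\omega^n$ is continuous and positive on the compact set
$\{u\in\psh(X,\theta):\sup_Xu=0\}$, so it has a minimum $c_0>0$ there. Any subsolution $u\preceq\phi$
therefore satisfies
\[
c_0\,e^{\lambda\sup_Xu}\leq\int_Xe^{\lambda u}g\,\omega^n\leq\int_X\theta_u^n\leq m .
\]
By \eqref{eq:model}, there is a constant $C_0$ such that all subsolutions $u\preceq\phi$ lie below
$\phi+C_0$. By Proposition \ref{prop:sub}, one of them has the singularity type of $\phi$.

Apply Lemma \ref{lem:perron} with $h:=\phi+C_0+1$. The resulting $v$ is the largest subsolution
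$\preceq\phi$, so $[v]=[\phi]$. Since $v\leq\phi+C_0$, we have $v<h$ outside the pluripolar set
$\{\phi=-\infty\}$. Hence $v$ solves the equation on $X$.

If $u\in\Ec$ is another solution, then $u\leq v$ by maximality, while
$\int_Xe^{\lambda u}g\,\omega^n=m=\int_Xe^{\lambda v}g\,\omega^n$. So $\{u<v\}$ is negligible for
$g\,\omega^n$, and hence for $\theta_u^n$. Lemma \ref{lem:comp}(b) gives $u=v$.
\end{proof}

\subsection{The case $\lambda=0$}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Write $\mu:=f\omega^n$, so that $\mu(X)=m$.

\emph{Existence.} Let $v_k\in\Ec$ solve $\theta_{v_k}^n=e^{v_k/k}\mu$, and put $u_k:=v_k-\sup_Xv_k$. Then
$u_k\leq\phi$ by \eqref{eq:model}. Since $\int_Xe^{v_k/k}d\mu=m=\mu(X)$, we have $\sup_Xv_k\geq0$, so
\[
\theta_{u_k}^n\geq e^{u_k/k}\mu .
\]
Along a subsequence, to which all indices are now restricted, $u_k$ converges in $L^1$ and a.e.\ to a
$\theta$-psh function $u\leq\phi$. The functions $\gamma_k:=\inf_{j\geq k}e^{u_j/j}$ increase a.e.\ to $1$.
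By (C), any finite maximum of functions $u_j$ with $j\geq k$ has Monge--Amp\`ere measure at least
$\gamma_k\mu$. By (D), so does $\tilde u_k:=(\sup_{j\geq k}u_j)^*$. As $\tilde u_k\searrow u$, another
application of (D) gives $\theta_u^n\geq\mu$. The mass of $\theta_u^n$ is at most $m$, so
$\theta_u^n=\mu$ and $u\in\Ec$.

By Skoda's theorem and H\"older's inequality, $g:=e^{-\delta u}f$ lies in $L^q$ for some $q>1$ when
$\delta>0$ is small. Now $u\in\Ec$ solves $\theta_u^n=e^{\delta u}g\,\omega^n$, so $[u]=[\phi]$ by
Theorem \ref{thm:exp}.

\emph{Uniqueness.} We use the mass concentration idea of Ko{\l}odziej \cite{Kol03} and Dinew \cite{Din09}.
It is short here because all the potentials involved have the same singularity type. Let $u,v$ be solutions
with $[u]=[v]=[\phi]$, and set $E:=\{u<v\}$. We claim that $\mu(E)\in\{0,m\}$.

Otherwise $b^n\mu(E)=m$ for some $b>1$. The existence part gives $\varphi$ with $[\varphi]=[\phi]$ and
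$\theta_\varphi^n=b^n\id_E\mu$. Subtracting a constant, we may assume that $\varphi\leq v$. For $0<t<1$ put
\[
w_t:=(1-t)v+t\varphi,\qquad E_t:=\{u<w_t\}\subset E .
\]
By (G) with $\nu=\id_E\mu$, we have $\theta_{w_t}^n\geq(1-t+tb)^n\mu$ on $E$. Lemma \ref{lem:comp}(a) then gives
\[
(1-t+tb)^n\mu(E_t)\leq\int_{E_t}\theta_{w_t}^n\leq\int_{E_t}\theta_u^n=\mu(E_t),
\]
so $\mu(E_t)=0$. As $t\searrow0$, the sets $E_t$ increase to $E$ up to a pluripolar set. Hence $\mu(E)=0$,
a contradiction.

Applying the claim to $u$ and $v+r$ for every $r\in\mathbb R$, we see that the distribution function of
$u-v$ with respect to $\mu$ takes only the values $0$ and $m$. So $u=v+r_0$ holds $\mu$-almost everywhere
for some constant $r_0$. Lemma \ref{lem:comp}(b), applied in both directions, gives $u=v+r_0$ on $X$.
\end{proof}

\end{document}
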